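\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{NNthm}{Theorem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{CorB}{Corollary B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defs}[prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\Cfr}{\mathcal{C}^{\mathrm{fr}}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\slet}{\sgn_{\mathrm{let}}}
\newcommand{\ssym}{\sgn_{\mathrm{sym}}}
\newcommand{\gp}[1]{\,{}_{#1}\,}

\title[Labeled Rauzy classes]{Classification of labeled Rauzy classes and framed strata of quadratic differentials}
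\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37E05. Secondary: 37D40, 32G15}
\keywords{Linear involutions, Rauzy classes, Quadratic differentials, Moduli spaces}

\begin{document}

\begin{abstract}
We classify the labeled Rauzy classes of generalized permutations for every stratum of quadratic differentials. A labeled class on $d$ letters covers the reduced one with degree $d!$ or $d!/2$, and the only new invariant is the sign of a Pfaffian. We also count the connected components of the moduli spaces of quadratic differentials with all separatrices labeled. Outside the hyperelliptic case, this labeling creates new components for exactly seven strata, up to marked points.
\end{abstract}

\maketitle

\section*{Introduction}

Rauzy classes are the finite graphs that code the renormalization of interval exchange maps and the Teichm\"uller flow on translation surfaces \cite{Rauzy,Veech}. Boissy and Lanneau \cite{BL} extended them to quadratic differentials, where permutations are replaced by generalized permutations. A Rauzy class determines a connected component of a stratum. It also determines the order of a distinguished singularity, which we call the \emph{root}. Boissy \cite{B1} proved that these two invariants are complete. Thus a component whose singularities have $r$ distinct orders carries $r$ Rauzy classes.

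That theorem concerns \emph{reduced} classes, in which the names of the intervals are forgotten after each step. Many applications need \emph{labeled} classes, in which the names are kept \cite{AV,AR,GR}. For Abelian differentials, Boissy \cite{B2} computed the degree of a labeled class over the reduced one by identifying the names with separatrices; see also \cite{B4,Fick}. For quadratic differentials this identification fails. Computer experiments reported in \cite{B2} suggest that the degree is then usually $d!$ or $d!/2$, where $d$ is the number of letters. To our knowledge, the degree has not been determined.

In this paper we determine it in all cases. Our quadratic differentials have at most simple poles and are never squares of Abelian differentials. Marked points are allowed, and count as singularities of order $0$.

\begin{ThmA}
Let $\CC$ be a connected component of a stratum of quadratic differentials, and let $R$ be a reduced Rauzy class on $d$ letters associated to $\CC$.
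\begin{enumerate}
\item If some singularity other than the root has even order, there is exactly one labeled Rauzy class above $R$. It has $d!\,|R|$ elements.
\item Otherwise there are exactly two. They have $d!\,|R|/2$ elements each, and odd permutations of the alphabet exchange them.
\end{enumerate}
Hence, if the singularities have $r$ distinct orders, then $\CC$ carries $2r$, $r+1$ or $r$ labeled classes, according as the number of singularities of even order is zero, one, or at least two.
\end{ThmA}

In Section~\ref{sec:signs} we attach to a labeled generalized permutation $\pi$ a number $\varepsilon(\pi)\in\{-1,0,1\}$, the sign of an explicit Pfaffian.

\begin{CorB}
The labeled Rauzy class of an irreducible generalized permutation $\pi$ on a given alphabet is characterized by three invariants: the connected component, the order of the root, and $\varepsilon(\pi)$.
\end{CorB}

The proof requires information on how loops in $\CC$ permute the separatrices. We compute this action completely. Let $\Cfr$ be the covering of $\CC$ obtained by numbering the singularities of each order and choosing a vertical separatrix at every singularity. The covering studied in \cite{B1} marks a single separatrix.

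\begin{ThmC}
The number of connected components of $\Cfr$ does not depend on the marked points. If there are none, it equals:
\begin{enumerate}
\item $(k+2)(l+2)$ for the hyperelliptic component of $\QQ(k,k,l,l)$, with $k\neq l$ odd;
\item $3(k+2)^2$ for the hyperelliptic component of $\QQ(k,k,k,k)$, with $k\geq1$ odd;
\item $k+2$ for the hyperelliptic component of $\QQ(k,k,2l+2)$, with $k$ odd and $l$ even;
\item $3$ for the nonhyperelliptic component of each of the seven \emph{sporadic} strata
\begin{gather*}
\QQ(4,1,-1),\quad \QQ(3,1,1,-1),\quad \QQ(7,1),\quad \QQ(4,4),\\
\QQ(6,1,1),\quad \QQ(4,3,1),\quad \QQ(3,3,1,1);
\end{gather*}
\item $1$ for every other component.
\end{enumerate}
\end{ThmC}

The two results are combined in Theorem~\ref{joint}, which describes the Rauzy classes when all $2d$ intervals and all separatrices are named.

The Abelian analogue of Theorem~C is due to Boissy \cite{B2,B3}. Calderon and Salter \cite{CS} went on to find the monodromy of Abelian strata in the mapping class group, in genus at least five. We do not address the quadratic version of that problem. Apisa and Aygun \cite{AA} recently studied the relative rotation of two singularities of a $k$-differential, and computed it in genus one. They also proved a theorem on merging zeros, of which Proposition~\ref{adjacent} is a combinatorial counterpart. Erasing letters in one-cylinder surfaces goes back to \cite{KZ,L2}, and inserting letters along Rauzy paths to \cite{AV,GR}.

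\subsubsection*{Reader's guide}
Sections~1 and~2 contain the background on flat surfaces and Rauzy classes. Section~3 relates Rauzy paths to paths in $\Cfr$, and deduces two operations on one-cylinder surfaces. Section~4 uses them to prove Theorem~C. Section~5 proves Theorem~A and Corollary~B; it does not need Sections~\ref{sec:odd} and~\ref{sec:spor}.

\section{Flat surfaces}

\subsection{Strata and their connected components}
We write $\QQ(k_1,\dots,k_n)$ for the stratum of surfaces of genus $g$ with singularities of orders $k_i\geq-1$, where $\sum k_i=4g-4$. The order of a singularity $P$ is denoted by $k_P$. A \emph{zero} is a singularity of positive order. Adding marked points does not change the set of connected components. We use the following results, stated without marked points.

\begin{NNthm}[Masur--Smillie \cite{MS}]
The empty strata are $\QQ(\emptyset)$, $\QQ(1,-1)$, $\QQ(3,1)$ and $\QQ(4)$.
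\end{NNthm}

\begin{NNthm}[Lanneau \cite{L1,L2}, Chen--M\"oller \cite{CM}]
Each of the strata $\QQ(k,k,l,l)$ with $k,l$ odd, $\QQ(k,k,2l+2)$ with $k$ odd and $l$ even, and $\QQ(2k+2,2l+2)$ with $k,l$ even, has one \emph{hyperelliptic} component. It consists of the double covers of spheres in $\QQ(k,l,-1^{k+l+4})$ branched over the $k+l+4$ poles and over those of the two other singularities that have even order. Apart from these components, a stratum has at most one component, unless it is one of the \emph{exceptional} strata
\begin{gather*}
\QQ(9,-1),\quad \QQ(6,3,-1),\quad \QQ(3,3,3,-1),\\
\QQ(12),\quad \QQ(9,3),\quad \QQ(6,6),\quad \QQ(6,3,3),\quad \QQ(3,3,3,3).
\end{gather*}
The stratum $\QQ(1,1,-1,-1)$ is equal to its hyperelliptic component.
\end{NNthm}

We count $\QQ(-1^4)$ as hyperelliptic.

\subsection{Framed surfaces}
A singularity $P$ has $k_P+2$ vertical separatrices. A \emph{framing} labels all the vertical separatrices of a surface bijectively by a set $\Lambda$. Two framed surfaces are \emph{equivalent} if they are joined by a path of framed surfaces in the stratum.

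Turning counterclockwise by $\pi$ around the singularities defines a permutation $\rho$ of $\Lambda$, which is constant along such a path. We identify the singularities with the cycles of $\rho$. The space $\Cfr$ is the space of framed surfaces in $\CC$ with a given $\rho$.

Let $\Gamma$ be the centralizer of $\rho$ in the symmetric group of $\Lambda$. Let $e_P\in\Gamma$ act as $\rho$ at $P$ and trivially elsewhere. The $e_P$ generate a subgroup $T=\prod_P\Z/(k_P+2)\Z$, written additively, and $\Gamma/T$ is the group of permutations of the singularities that preserve their orders.

The \emph{monodromy group} $M\subset\Gamma$ of a framed surface consists of the relabelings that carry it to an equivalent one. It depends only on the equivalence class, and $\Cfr$ has $[\Gamma:M]$ components. Rotating the surface by $\pi$ shows that $\rho=\sum_Pe_P$ belongs to $M$.

\begin{defs}
Let $p$ be a prime. A singularity $P$ is \emph{$p$-free} if $Ne_P\in M$ for some integer $N$ prime to $p$.
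\end{defs}

This is automatic if $p\nmid k_P+2$. All the singularities are $p$-free if and only if $p\nmid[T:M\cap T]$. Since $\rho\in M$, we have:
\begin{equation}\label{allbutone}
\text{if all singularities but one are $p$-free, then so is the last one.}
\end{equation}

\begin{lem}\label{marked}
An element of $\Gamma$ belongs to $M$ if and only if its restriction belongs to the monodromy group of the surface with its marked points forgotten.
\end{lem}

\begin{proof}
A regular point with labeled separatrices is a point of the orientation double cover of the vertical foliation. This cover is a connected surface. So forgetting the marked points of framed surfaces is a fibration with connected fibers.
\end{proof}

\subsection{One-cylinder diagrams}\label{sec:diag}
Each \emph{letter} $a$ of an alphabet gives two \emph{symbols} $a,\bar a$, and $\bar{\bar a}=a$. A sequence of symbols \emph{contains a pair} if it contains both symbols of some letter.

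A \emph{diagram} $D=(U)(V)$ consists of two cyclic sequences, its \emph{rows}, whose order is irrelevant. We require that every symbol occurs once in $D$ and that each row contains a pair. A \emph{gap} is a place between two consecutive symbols of a row.

Give lengths to the letters so that the rows have equal length. Write the rows along the two oriented boundary circles of a horizontal cylinder, and glue each segment $x$ to $\bar x$ reversed. We get a connected family of quadratic differentials, whose singularities are the endpoints of the segments. Thus a symbol is an oriented saddle connection, with a \emph{tail} and a \emph{head}. Each gap contains one vertical separatrix, and
\[
\rho(\text{gap after }x)=\text{gap before }\bar x .
\]
A \emph{framed diagram} is a diagram with labeled gaps. Equivalence and the group $M=M(D)$ are those of its surfaces; the names of the symbols play no role. Every component contains a one-cylinder surface \cite{L2}, and marked points can be moved to the boundary of the cylinder. So every framed surface is equivalent to a framed diagram.

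The formula for $\rho$ gives the effect of inserting a new letter $\gamma$.
\begin{itemize}
\item Putting $\gamma,\bar\gamma$ in gaps $\lambda,\rho^j\lambda$ of a singularity of order $k$, with $1\leq j\leq k+1$, \emph{splits} it into singularities of orders $j-1$ and $k+1-j$. Putting $\gamma\bar\gamma$ in one gap gives the orders $-1$ and $k+1$.
\item Putting $\gamma,\bar\gamma$ at distinct singularities of orders $k,l$ \emph{joins} them into one of order $k+l+4$. Then $\gamma$ is a loop, which cuts the cone angle into $(k+3)\pi$ and $(l+3)\pi$.
\end{itemize}
A letter is \emph{removable} if each row still contains a pair after it is erased.

Finally, for $m,n\geq1$ let
\[
H(m,n)=(x_1\dots x_m\,\bar x_1\dots\bar x_m)(y_1\dots y_n\,\bar y_1\dots\bar y_n).
\]
On the first row, $\rho$ is the shift by $m-1$. This row carries two singularities of order $m-2$ if $m$ is odd, and one of order $2m-2$ if $m$ is even. Turning the cylinder by half its circumference is an involution $\tau$, with quotient in $\QQ(m-2,n-2,-1^{m+n})$. So the $H(m,n)$ represent exactly the hyperelliptic components.

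\section{Rauzy classes}

\subsection{Words and Rauzy moves}
Fix an ordered alphabet $\Al$ with $d$ letters. A \emph{labeled generalized permutation} is a table with two rows in which each letter occurs twice. It gives a reduced one when taken up to renaming the letters.

Following Avila and Resende \cite{AR}, we call the two occurrences $a$ and $\bar a$, and we write the table on one line:
\[
W=w_1\dots w_l*w_{l+1}\dots w_{2d}.
\]
The top row is read from right to left, and then the bottom row from left to right. We call $W$ a \emph{word}. As we exclude Abelian differentials, each row is required to contain a pair. The \emph{gaps} of $W$ are the $2d-2$ places between consecutive symbols of a row.

Let $y$ be the first symbol of $W$ and $x$ the last one. The Rauzy moves of \cite{BL} become:
\begin{itemize}
\item[$\RR_0$:] move $x$, with the gap before it, immediately after $\bar y$;
\item[$\RR_1$:] move $y$, with the gap after it, immediately before $\bar x$.
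\end{itemize}
A move is defined if $x\neq\bar y$ and each row of the result contains a pair. If the gaps are labeled, their labels travel with them. Forgetting these labels and the bars gives the moves on labeled generalized permutations.

Let $\BB$ be the group of permutations of the symbols that commute with the bar. If $\sigma\in\BB$ and $\mu$ permutes the labels of the gaps, we write $(\sigma,\mu)W$ for the renamed word. Renaming commutes with the moves.

\subsection{Suspensions}\label{sec:susp}
We refer to \cite[Section~2]{B1} for the following notions. A \emph{suspension datum} assigns to each letter $a$ a complex number $\zeta_a$ of positive real part, so that the two rows have the same sum. The proper partial sums from the left of the table must have positive imaginary part on the top row, and negative imaginary part on the bottom row. A word is \emph{irreducible} if it has a suspension datum. The data form a convex set, and each gives a surface with a horizontal open segment $X$ issued from a singularity, the \emph{root}. Rauzy--Veech induction shortens $X$ without changing the surface.

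The moves preserve irreducibility, and every path of moves between irreducible reduced permutations can be completed to a loop \cite{BL}. Renamings have finite order, so repeating the loop shows the same for words, with or without labeled gaps. Being joined by a path is therefore an equivalence relation in each setting. Its classes are the \emph{Rauzy classes}.

Follow a vertical separatrix until it first meets $X$. It arrives at a division point of the top or of the bottom row. This identifies separatrices with gaps, so a word with labeled gaps, or \emph{framed word}, defines framed surfaces.

The moves preserve this framing. Indeed, under $\RR_0$ the division point before $x$ becomes the endpoint of $X$. Its separatrix now goes on through the rectangle of $y$, and arrives at the new division point between $\bar y$ and $x$. The other separatrices arrive where they did before. The case of $\RR_1$ is symmetric. In particular the \emph{root label}, which is that of the separatrix at angle $+\pi/2$ from $X$, is constant on a class.

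Let $(U)(V)$ be a diagram. Cut each row at a gap and take a new letter $a$. The word
\[
U\bar a*Va
\]
is called \emph{cylindrical}. Its gaps are those of the diagram, the two cut gaps being placed before $\bar a$ and before $a$. If $\ell_x$ are lengths for the diagram, then $\zeta_x=(1-i\eta)\ell_x$ and $\zeta_a=1+i$ form a suspension datum for small $\eta>0$. The resulting framed surface is a vertical shear of a surface of the diagram. The root label is that of the gap where $V$ was cut.

\subsection{Inserting letters in a Rauzy path}
Let $W$ be a framed word, irreducible or not. Replace each gap $\lambda$ by a sequence $u_\lambda$ of new symbols, with labeled gaps between them and at both ends. An empty sequence has a single gap. We may also insert fixed sequences on the two sides of $*$. Assume that each new symbol is used once, and call the result $W^+$.

\begin{lem}\label{lift}
If a path leads from $W_1$ to $W_2$, then a path leads from $W_1^+$ to $W_2^+$.
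\end{lem}

\begin{proof}
By induction and symmetry, assume that $W_2=\RR_0W_1$. Let $\lambda$ be the gap before the last symbol $x$. Applying $\RR_0$ to $W_1^+$ exactly $1+|u_\lambda|$ times moves the block $u_\lambda x$, with its gaps, immediately after $\bar y$. This gives $W_2^+$. Throughout, the top row contains that of $W_1$ and the bottom row contains the symbols of that of $W_2$. So all the moves are defined.
\end{proof}

\section{Rauzy classes and the framed covering}

\begin{prop}\label{corresp}
Let $W,W'$ be irreducible framed words with the same root label. Their framed surfaces are equivalent if and only if a path leads from $W$ to $W'$, up to renaming the symbols. In particular, every Rauzy class contains a cylindrical word.
\end{prop}

\begin{proof}
The condition is sufficient by Section~\ref{sec:susp}. For the converse, let $\widehat\CC$ be the space of surfaces in $\CC$ with a chosen horizontal separatrix. By \cite[Lemma~3.1 and Proposition~3.2]{B1}, suspension data modulo Rauzy--Veech induction map injectively and openly to $\widehat\CC$. The complement of the image lies in a countable union $F$ of real analytic subsets of codimension two.

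Turning the separatrix with the given root label by $-\pi/2$ makes $\Cfr$ a finite covering of a union of components of $\widehat\CC$. Hence the classes of framed words with this root label, taken up to renaming the symbols, give disjoint open subsets of $\Cfr$. These cover the complement of the preimage of $F$. Removing that preimage disconnects no component, as in \cite[proof of Corollary~3.3]{B1}. So each component meets only one class.

For the last assertion, frame a word, take an equivalent framed diagram, and cut it at the root label.
\end{proof}

\begin{lem}\label{insert}
Let $D_1,D_2$ be equivalent framed diagrams. For each label $\lambda$, insert the same sequence $u_\lambda$ in the gap $\lambda$ of both. Then the resulting framed diagrams $D_1^+,D_2^+$ are equivalent.

In particular, an element of $M(D)$ that fixes the gaps where symbols are inserted, extended by the identity, belongs to $M(D^+)$. A $p$-free singularity remains $p$-free when other singularities are split or joined.
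\end{lem}

\begin{proof}
Choose cylindrical words for $D_1,D_2$ with the same root label. Proposition~\ref{corresp} gives a path between them. Lemma~\ref{lift} turns it into a path between cylindrical words for $D_1^+$ and $D_2^+$.
\end{proof}

Choose a pair in each row of a framed diagram, and write it as
\begin{equation}\label{four}
(b\,u_1\,\bar b\,u_2)(c\,u_3\,\bar c\,u_4).
\end{equation}
We call $u_1,u_2$ the \emph{sides} of $b$. Each $u_i$ is taken with the gaps at its ends. It is a closed path, based at a singularity $Z_i$, and $Z_i$ is a pole if and only if $u_i$ is empty. The endpoints of $b$ are $Z_1,Z_2$. All letters of the $u_i$ are removable, and $b$ is removable if and only if $u_1u_2$ contains a pair.

\begin{cor}[Exchange move]\label{exchange}
Permuting $u_1,\dots,u_4$ in \eqref{four} gives an equivalent framed diagram.
\end{cor}

\begin{proof}
The diagram $(b\bar b)(c\bar c)$ lies in $\QQ(-1^4)$. A framed surface in this stratum is given by four numbered points of the sphere and a nonzero scalar, so all framings are equivalent. Apply Lemma~\ref{insert}.
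\end{proof}

\section{Framed flat surfaces}

In this section we compute $M$. By Lemma~\ref{marked}, we may assume that there are no marked points.

\subsection{Hyperelliptic components}

\begin{prop}\label{hyp}
For $(m,n)\neq(1,1)$, the monodromy group of $H(m,n)$ is generated by the shift of the first row, the shift of the second row and, if $m=n$, the exchange of the rows.
\end{prop}

\begin{proof}
These relabelings preserve the framed diagram up to renaming symbols, so they belong to $M$. The covering involution is unique on each surface of the component: it is the hyperelliptic involution if $g\geq2$, and if $g=1$ it is determined by the fact that it exchanges the two poles. It therefore varies continuously, and $M$ commutes with $\tau$. Hence $M$ commutes with $\tau\rho^{-1}$, which shifts both rows by one. The centralizer of this shift is the group in the statement.
\end{proof}

If $m\neq n$, then $|M|=4mn$. The first row contributes to $|\Gamma|$ a factor $2m^2$ if $m$ is odd and $2m$ if $m$ is even, and similarly for the second row. If $m=n>1$, then $|M|=8m^2$, while $|\Gamma|$ is $24m^4$ for odd $m$ and $8m^2$ for even $m$. Together with the case of $\QQ(-1^4)$, this proves Theorem~C for hyperelliptic components.

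In these components, a zero $P$ of even order satisfies $e_P\in M$. A zero of odd order $k$ is moved by $\tau$, so it is not $p$-free when $p\mid k+2$.

\subsection{Merging and exchanging singularities}
Two distinct singularities of a framed diagram are \emph{adjacent} if they are the endpoints of a removable letter in some equivalent framed diagram. Erasing this letter \emph{merges} them, and their orders add up.

\begin{lem}\label{connected}
In a nonhyperelliptic component, the adjacency graph on the set of zeros is connected.
\end{lem}

\begin{proof}
Otherwise, color the zeros with two colors, both used, so that adjacent zeros have the same color. Write a diagram in the form \eqref{four}. A nonempty $u_i$ is based at a zero, and it can visit a pole only by going there and straight back. Its letters are removable, so all its zeros have one color. Every gap belongs to some $u_i$, so both colors occur.

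No $u_i$ contains a pair. Indeed, we could otherwise put it in the first row together with a $u_j$ of the other color, and $b$ would be removable with endpoints of different colors.

Hence each nonempty $u_i$ shares a letter with another $u_j$, necessarily of the same color. So there are two sequences of each color. Putting those of the same color in the same row gives a diagram whose rows have no common letter. The previous paragraph applies to this diagram with any choice of $b$ and $c$. Thus any two letters of a row are interlaced, and the diagram is some $H(m,n)$. This is a contradiction.
\end{proof}

\begin{prop}\label{adjacent}
In a nonhyperelliptic component, any two zeros are adjacent.
\end{prop}

\begin{proof}
We use induction on the number of zeros. By Lemma~\ref{connected} we may assume that there are at least three, and that a diagram $D$ has a removable letter $\gamma$ between two distinct zeros $A,B$. Let $D'$ be obtained by erasing $\gamma$, and let $P$ be the merged zero.

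By Lemma~\ref{insert}, zeros other than $P$ that are adjacent in $D'$ are adjacent in $D$. Moreover, a zero $Z$ adjacent to $P$ in $D'$ is adjacent to both $A$ and $B$ in $D$. To see this, take a diagram equivalent to $D'$ with a removable letter $z$ going from $Z$ to $P$. Applying a power of $\rho\in M(D')$ to the labels, we can arrange that the gap after $z$ is the one that receives $\gamma$, or the one that receives $\bar\gamma$. After insertion, the head of $z$ is the tail of $\gamma$ in the first case and its head in the second.

So the induction hypothesis concludes if $D'$ is nonhyperelliptic. We may now assume that every merging of two zeros gives a hyperelliptic component. By Lemma~\ref{insert}, we may take $D'=H(m,n)$, with $P$ on the first row.

Suppose that $m$ is odd. Then one of $A,B$ has odd order, and it is adjacent to the other zero of the first row of $D'$. Merging these two leaves two zeros of even order and at least one more singularity. No such stratum has a hyperelliptic component.

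So $m$ is even, and the second row carries one or two zeros. If it carries two, they are adjacent. After exchanging $\gamma$ and $\bar\gamma$ if necessary, the first row of $D$ is
\[
\gamma\,z_1\dots z_t\,\bar\gamma\,z_{t+1}\dots z_{2m},\qquad z_{m+i}=\bar z_i,\quad 1\leq t\leq m .
\]
We have $t<m$, since $D\neq H(m+1,n)$. Let $A$ be the head of $\bar\gamma$ and $B$ the head of $\gamma$.

If the side that follows a symbol $x$ of this row contains a pair, the exchange move with $b=x$ shows that the head of $x$ is adjacent to every zero of the second row. This applies to $A$, since the side following $\bar\gamma$ contains $z_m$ and $z_{2m}$. To find the gaps of $B$, iterate $\rho^{-1}$ from the gap after $\gamma$. We meet the gaps after
\[
z_{m+1},\ z_2,\ z_{m+3},\ z_4,\ \dots
\]
and the list stops at $z_t$.

If $t$ is even, then $B$ and $A$ have the distinct odd orders $t-1$ and $2m-t-1$. If $n$ is odd, merge the two zeros of the second row. If $n$ is even, merge $A$ with the zero of the second row. In both cases the new stratum has no hyperelliptic component, a contradiction.

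If $t$ is odd, then $t\leq m-3$, because $t=m-1$ would make $A$ a marked point. The list shows that $B$ is the head of $z_{2m-1}$. The side following this symbol contains $\gamma$ and $\bar\gamma$. So $B$ is also adjacent to the zeros of the second row, and all pairs of zeros are adjacent.
\end{proof}

The following elements come from turning a short saddle connection, as in \cite{B1,B3}.

\begin{cor}\label{perm}
In a nonhyperelliptic component, $M$ maps onto $\Gamma/T$. It contains $k_Qe_P+k_Pe_Q$ for any two distinct zeros $P,Q$.
\end{cor}

\begin{proof}
Merge $P$ and $Q$ by erasing a letter $\gamma$, and call the result $D'$. Put $N=k_P+k_Q+2$. The element $\rho^N\in M(D')$ fixes the gaps of the merged zero, so $N\sum_{Z\neq P,Q}e_Z\in M$. Subtracting it from $N\rho$ gives $k_Qe_P+k_Pe_Q$.

If $k_P=k_Q$, then $\rho^{N/2}\in M(D')$ exchanges the gaps that receive $\gamma$ and $\bar\gamma$. After insertion we get the same diagram, up to renaming $\gamma$ as $\bar\gamma$. This gives an element of $M$ that exchanges $P$ and $Q$ and preserves each other singularity.

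It remains to exchange two poles. A pole is a gap between consecutive symbols $x,\bar x$. If two poles are empty sequences $u_i,u_j$ in a form \eqref{four}, the exchange move transposes them. This covers poles on different rows and poles on the same letter. In the remaining case, take one of them as $u_1$ and move it to the other row first.
\end{proof}

\subsection{The prime two}

\begin{prop}\label{two}
In every component, with or without marked points, all singularities are $2$-free.
\end{prop}

\begin{proof}
We use induction on the number of letters. By Lemma~\ref{marked} and Proposition~\ref{hyp}, we may assume that the component is nonhyperelliptic and has no marked points. If a singularity is not an endpoint of some removable letter, it is $2$-free by induction and Lemma~\ref{insert}. With Proposition~\ref{adjacent}, this settles the case of at least three zeros.

By \eqref{allbutone}, only the following situation remains: there are exactly two zeros $P,Q$, both of even order, and in every equivalent diagram each removable letter has endpoints $P$ and $Q$. We show that this is impossible.

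Write a diagram in the form \eqref{four}, and let $N>0$ be the number of letters other than $b,c$. Counting ends of letters gives
\begin{equation}\label{valence}
k_P+2=N+\#\{i: Z_i=P\},
\end{equation}
and similarly for $Q$. If $i\neq j$ and $u_iu_j$ contains a pair, the exchange move shows that $\{Z_i,Z_j\}=\{P,Q\}$.

Suppose that $u_1$ contains a pair. Then, say, $Z_1=P$ and $Z_2=Z_3=Z_4=Q$. There are no poles and $k_Q=k_P+2$. Thus $4g-4=2k_P+2$, although $k_P$ is even. We have proved, for every form \eqref{four} of every equivalent diagram:
\begin{itemize}
\item[$(*)$] each letter other than $b,c$ occurs in two different sequences $u_i,u_j$, one based at $P$ and the other at $Q$.
\end{itemize}

The closed paths $u_i$ alternate between $P$ and $Q$, so they have even lengths. Hence $N=\sum_{Z_i=P}|u_i|$ is even. By \eqref{valence} and $(*)$, two of the $Z_i$ equal $P$ and two equal $Q$. Put in the first row two sequences that share a letter. In the new diagram every letter has endpoints $P$ and $Q$, and the first row contains at least two pairs. Both rows have gaps at $P$, so some letter $t$ occurs in both.

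Fix $c$, and apply $(*)$ with each pair $x,\bar x$ of the first row in the role of $b,\bar b$. First, these pairs are interlaced with each other. Second, for any letter common to both rows, the base of the side of $x$ containing it does not depend on $x$.

Read the first row starting from $t$. Its pairs appear in the order $x_1,\dots,x_j,\bar x_1,\dots,\bar x_j$, with $j\geq2$. The side of $x_i$ containing $t$ is based at the tail of $x_i$. So $x_1$ and $x_2$ have the same tail, say $P$. They cannot be consecutive, so a letter $t'$ common to both rows lies between them. It is on the side of $x_1$ based at $Q$ and on the side of $x_2$ based at $P$. This is a contradiction.
\end{proof}

\subsection{Odd primes}\label{sec:odd}

\begin{prop}\label{odd}
Let $\CC$ be nonhyperelliptic and let $p$ be an odd prime dividing $[T:M\cap T]$. Then $p=3$ and the stratum is sporadic.
\end{prop}

\begin{proof}
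Let $f:T\to\Z/p\Z$ be a nonzero homomorphism that vanishes on $M\cap T$, and put $f_P=f(e_P)$. If $f_P\neq0$, then $P$ is a zero with $k_P\equiv-2 \pmod p$. We have $\sum f_P=0$, and $k_Qf_P+k_Pf_Q=0$ for distinct zeros by Corollary~\ref{perm}. So at least two values are nonzero, and any two nonzero values are opposite. As $p$ is odd, there are exactly two, say $f_P$ and $f_Q$ with $k_P\leq k_Q$. The same relation gives
\begin{equation}\label{cong}
k_P\equiv k_Q\equiv-2,\qquad k_Z\equiv0\pmod p\quad\text{for every other zero }Z.
\end{equation}
The zero $P$ is not $p$-free. By Corollary~\ref{perm}, neither is any zero of order $k=k_P$.

No exceptional stratum satisfies \eqref{cong}. Hence $\CC$ is the only nonhyperelliptic component of its stratum. Let $s$ be the number of poles, and let $K\equiv-2\pmod p$ be the sum of the orders of the zeros other than $P$. Put
\[
\QQ_0=\QQ(k,K-1,-1^{s-1})\ \text{ if }s\geq1,\qquad \QQ_0=\QQ(k,K-4,0)\ \text{ if }s=0.
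\]
When $s=0$, we have $4g-4=k+K\equiv-4$, so $p\mid g$. In particular $g\geq3$ and $K\geq4$.

We claim that $\QQ_0$ is empty. If not, its zero of order $k$ is $p$-free by \eqref{allbutone}, since $p$ divides none of $K+1$, $K-2$ and $2$. If $s\geq1$, split the singularity of order $K-1$ into orders $K$ and $-1$. If $s=0$, join those of orders $K-4$ and $0$ by a letter $\gamma$. Then split the zero of order $K$ as needed. We obtain a diagram $D$ in the stratum of $\CC$ with a $p$-free zero of order $k$. So $D$ is not in $\CC$, and must be hyperelliptic.

By the remark after Proposition~\ref{hyp}, $k$ is even. By \eqref{cong} and the list of hyperelliptic components, the stratum is $\QQ(k,K)$ with $K\equiv2\pmod4$. The loop $\gamma$ then makes angles $3\pi$ and $(K-1)\pi$. Since it is removable, we can make it shorter than all other letters. The hyperelliptic involution then preserves $\gamma$, and turns its endpoint by half the cone angle. So the two angles are equal and $K=4$, a contradiction. This proves the claim.

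We now apply the theorem of Masur and Smillie. If $s=0$, then $\QQ_0$ has genus $g-1\geq2$, so $g=3$ and $p=3$. If $s\geq1$, then $(k,K,s)$ is one of
\[
(1,1,2),\quad(3,2,1),\quad(1,4,1),\quad(4,1,1).
\]
The first gives the hyperelliptic stratum $\QQ(1,1,-1,-1)$, and the second contradicts \eqref{cong}. In the others $g=2$, $s=1$ and $p=3$. Finally, the partitions of $8$ and of $5$ that satisfy \eqref{cong} for $p=3$ give exactly the sporadic strata.
\end{proof}

\subsection{The sporadic strata}\label{sec:spor}
The obstruction comes from the canonical model of the curve, which Chen and M\"oller \cite{CM} also used for the exceptional strata.

\begin{lem}\label{quartic}
A simple zero is not $3$-free in any component of $\QQ(3,3,1,1)$.
\end{lem}

\begin{proof}
We only have to treat the nonhyperelliptic component. A nonhyperelliptic curve of genus three is a smooth plane quartic, and the divisor of a holomorphic quadratic differential $q$ on it is cut out by a conic. Let $\mathcal O$ be the part of the stratum where the curve is nonhyperelliptic and the conic is smooth.

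The set $\mathcal O$ is not empty. Indeed, a divisor $P_1+P_2+3P_3+3P_4$ on a smooth conic $\{E=0\}$ is cut out by some quartic $\{F=0\}$. For a general quadratic form $E'$, the quartic $\{F+EE'=0\}$ is smooth at the four points, and it is smooth elsewhere by Bertini's theorem. So $\mathcal O$ is the complement of a proper complex analytic subset in the unique nonhyperelliptic component. Equivalent framed surfaces above $\mathcal O$ can therefore be joined above $\mathcal O$.

For a point of $\mathcal O$, choose affine coordinates $(x,u)$ in which the conic is $u=x^2$ and the zeros $P_i$ are finite, with abscissas $x_i$. Put $y=u-x^2$, and let $G(x,y)=0$ be the equation of the curve. There are nonzero constants $\alpha,\beta$ such that
\[
q=\alpha\,y\,\frac{dy^2}{(\partial_xG)^2},\qquad G(x,0)=\beta(x-x_1)(x-x_2)h(x)^3,
\]
where $h(x)=(x-x_3)(x-x_4)$. For $i=1,2$ we get $\partial_xG(P_i)=\pm\beta(x_1-x_2)h(x_i)^3\neq0$. So $z_i=y/h(x_i)^2$ is a local coordinate at $P_i$, and
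\[
q=\frac{\alpha}{\beta^2(x_1-x_2)^2}\,\bigl(z_i+O(z_i^2)\bigr)\,dz_i^2 .
\]
The leading coefficient is the same at both points. Hence the linear map $\partial/\partial z_1\mapsto\partial/\partial z_2$ sends the three vertical separatrices of $P_1$ to those of $P_2$.

This bijection depends continuously on the surface and on the coordinates. The allowed coordinates form a Zariski open subset of $\mathrm{PGL}_2(\mathbb C)$, which is connected. So the bijection does not depend on them, and as a bijection between labels it is constant along paths above $\mathcal O$. The relabeling $Ne_{P_1}$ changes it unless $3\mid N$.
\end{proof}

\begin{proof}[Proof of Theorem C]
It remains to treat a nonhyperelliptic component. Corollary~\ref{perm} gives $[\Gamma:M]=[T:M\cap T]$. By Propositions~\ref{two} and~\ref{odd}, this index is $1$ outside the sporadic strata, and is a power of $3$ for them. For a sporadic stratum, the $3$-primary part of $T$ is $(\Z/3\Z)^2$ or $\Z/9\Z\times\Z/3\Z$. As $\rho\in M$, the index is at most $3$.

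We must find a zero that is not $3$-free in each sporadic stratum. From $\QQ(7,1)$, $\QQ(6,1,1)$ and $\QQ(4,3,1)$, we reach $\QQ(3,3,1,1)$ by splittings that leave a simple zero untouched. The same holds for $\QQ(4,1,-1)$ and $\QQ(3,1,1,-1)$, after adding a marked point and joining it to the pole. By Lemmas~\ref{insert} and~\ref{quartic}, that simple zero is not $3$-free. By \eqref{allbutone}, the zero of order $4$ in $\QQ(4,3,1)$ is not $3$-free either. Splitting one zero of $\QQ(4,4)$ then shows that the other one is not $3$-free.
\end{proof}

In all cases, $M$ is transitive on the separatrices at singularities of a given order. With Proposition~\ref{corresp}, this recovers the classification of reduced classes in \cite{B1}.

\section{Labeled Rauzy classes}

An element $\sigma\in\BB$ has a signature $\slet(\sigma)$ on the $d$ letters and a signature $\ssym(\sigma)$ on the $2d$ symbols. Together they map $\BB$ onto $\{\pm1\}^2$. Let $\BB'$ be the kernel. We write $\phi_a\in\BB$ for the transposition of $a$ and $\bar a$.

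Fix a framed cylindrical word $W=U\bar a*Va$; marked points are allowed. Let $J$ be the group of renamings $(\sigma,\mu)$ that preserve its class. Since renaming commutes with the moves, membership in $J$ can be tested on any word of the class.

\subsection{Even renamings}

\begin{prop}\label{even}
The group $J$ contains $\BB'\times\{\mathrm{id}\}$.
\end{prop}

\begin{proof}
We begin with three letters. Consider the path
\begin{align*}
W_0&=b\gp2\bar b\gp3\bar a*c\gp1\bar c\gp0 a,\\
W_1=\RR_0W_0&=b\gp2\bar b\gp0 a\gp3\bar a*c\gp1\bar c,\\
W_2=\RR_1W_1&=\bar b\gp0 a\gp3\bar a*b\gp2 c\gp1\bar c,\\
W_3=\RR_1W_2&=a\gp3\bar a*b\gp2\bar b\gp0 c\gp1\bar c,\\
W_4=\RR_0W_3&=a\gp3\bar a\gp1\bar c*b\gp2\bar b\gp0 c,
\end{align*}
where the indices label the gaps. Let $\theta$ be the cycle $a\mapsto c\mapsto b\mapsto a$. Then
\[
W_4=(\theta,(123))W_0,\quad \RR_1W_0=(\phi_b,(23))W_0,\quad \RR_0W_2=(\phi_c,(12))W_2.
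\]
The product of the last two renamings has cube $(\phi_b\phi_c,\mathrm{id})$, and its square is $(\mathrm{id},(123)^{\pm1})$. So $(\theta,\mathrm{id})$ and $(\phi_b\phi_c,\mathrm{id})$ preserve this class.

Return to $W$. Call a triple of letters \emph{good} if some word in the class of $W$ begins and ends with letters of the triple, and becomes $W_0$ or $W_2$, up to renaming, when the other letters are erased. The renamings just found fix the gaps, so Lemma~\ref{lift} applies to them. Thus, for a good triple, $J$ contains $(\sigma,\mathrm{id})$ for some $\sigma$ of order three that permutes the triple cyclically and fixes the other symbols. It also contains $(\phi_x\phi_y,\mathrm{id})$ for $x,y$ in the triple.

Three-cycles whose supports form a connected family covering $\Al$ generate the alternating group. So it suffices to show that the good triples form such a family.

On $W$, the move $\RR_1$ rotates $U$. Hence $\{a,b,c\}$ is good for every pair $b,\bar b$ in $U$ and every pair $c,\bar c$ in $V$. Let $t$ be a letter common to $U$ and $V$. Rotate $U$ so that it begins with $t$, and erase all letters except $a,b,c,t$. Up to the choice of bars, there are three cases. We apply the indicated moves from left to right:
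\begin{align*}
t\,b\,\bar b\,\bar a*c\,\bar c\,\bar t\,a&\ \xrightarrow{\ \RR_1,\RR_0\ }\ b\,\bar b\,a\,t\,\bar a*c\,\bar c\,\bar t,\\
t\,b\,\bar b\,\bar a*c\,\bar t\,\bar c\,a&\ \xrightarrow{\ \RR_0,\RR_1,\RR_0\ }\ b\,\bar b\,\bar c\,\bar a*t\,c\,\bar t\,a,\\
t\,b\,\bar b\,\bar a*\bar t\,c\,\bar c\,a&\ \xrightarrow{\ \RR_0\ }\ t\,b\,\bar b\,\bar a*\bar t\,a\,c\,\bar c .
\end{align*}
By Lemma~\ref{lift}, the triple $\{t,b,c\}$ is good in the first and third cases, and $\{t,a,b\}$ is good in the second.
\end{proof}

\subsection{Two sign conditions}\label{sec:signs}
Let $M_0$ be the stabilizer of the root label in $M$. It fixes all the labels at the root. Consider the real functions $h$ on $\Lambda$ that vanish at the root and satisfy $h\circ\rho=-h$. They form a vector space, with one dimension for each singularity of even order other than the root. For $\mu\in\Gamma$ fixing the root label, let $\chi(\mu)=\pm1$ be the determinant of $\mu$ on this space.

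View the symbols $a$ and $\bar a$ as the same coordinate function on $\R^\Al$. For any word $W=w_1\dots w_l*w_{l+1}\dots w_{2d}$, put
\[
\Omega_W=\sum_{i<j}w_i\wedge w_j,\qquad h_j=\sum_{i\leq j}w_i-\sum_{i>j}w_i\quad(0\leq j\leq2d),\qquad \delta_W=h_l .
\]
Up to a factor, $\Omega_W$ is the form used in \cite{AR}. The positions $j\neq0,l,2d$ are the gaps.

\begin{defs}
Let $\pi$ be the labeled generalized permutation underlying $W$. We define $\varepsilon(\pi)\in\{-1,0,1\}$ as the sign of the top degree form
\[
\Omega_W^{\,d/2}\quad(d\text{ even}),\qquad \delta_W\wedge\Omega_W^{\,(d-1)/2}\quad(d\text{ odd}),
\]
for the orientation of $\R^\Al$ given by the order of the alphabet.
\end{defs}

\begin{prop}\label{signs}
If $(\sigma,\mu)\in J$, then $\ssym(\sigma)=\sgn(\mu)$ and $\slet(\sigma)=\chi(\mu)$. Moreover, $\varepsilon$ is constant on each labeled Rauzy class. It vanishes if and only if some singularity other than the root has even order.
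\end{prop}

\begin{proof}
In a move, one symbol jumps over some number $j$ of symbols. Its gap jumps over $j$ gaps if it stays in its row, and over $j-1$ gaps otherwise. Along a path from $W$ to $(\sigma,\mu)W$ the number of changes of row is even, since the rows recover their lengths. This gives the first equality.

\emph{The kernel of $\Omega_W$.} Let $i'$ be the position of $\bar w_i$. We have
\[
\Omega_W(u,v)=-\tfrac12\sum_iw_i(u)\,(h_{i-1}+h_i)(v),\qquad h_i-h_{i-1}=2w_i=h_{i'}-h_{i'-1}.
\]
Hence $v$ is in the kernel if and only if $h_i(v)=-h_{i'-1}(v)$ for $1\leq i\leq 2d$. Also $h_0=-h_{2d}$. Define a permutation $\psi$ of $\{0,\dots,2d\}$ by $\psi(i)=i'-1$ and $\psi(0)=2d$. Then $v\mapsto(h_j(v))_j$ identifies the kernel with the sequences satisfying $h\circ\psi=-h$. The inverse is given by $w_i(v)=(h_i-h_{i-1})/2$.

For the cylindrical word $W$, the cycles of $\psi$ are those of $\rho$ with two changes. The positions $0$ and $2d$ are inserted consecutively in one cycle, and the position $l$ is inserted in the cycle of the root. So the kernel has one basis vector $v_P$ for each singularity $P$ of even order other than the root, and one more if the root has odd order. The form $\delta_W$ vanishes on the $v_P$, but not on this last vector. It follows that $\varepsilon=0$ at $W$ if and only if there is at least one $v_P$.

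\emph{The effect of a move.} The two moves are exchanged by reversing words, so we only treat $\RR_0$. Omitting $*$, it has the form
\[
W_1=y\,C\,\bar y\,C'\,x\ \longmapsto\ W_2=y\,C\,\bar y\,x\,C'.
\]
Let $L$ be the linear map that replaces the coordinate $y$ by $y'=y-x$. It has determinant one. In the sum defining $\Omega_{W_1}$, replace $y$ by the two terms $x,y'$, and $\bar y$ by the two terms $y',x$. This adds $x\wedge y'+y'\wedge x=0$. We obtain the sequence $x\,y'\,C\,y'\,x\,C'\,x$, in which the contributions of the two outer terms cancel. Hence $L^*\Omega_{W_2}=\Omega_{W_1}$.

The same substitution shows that $L$ preserves the form $h$ at the position of $*$, and at every labeled gap except the one that moves. If $v$ is in the kernel, the value at the moving gap is preserved too. Indeed, it is $h_{2d}(v)-2x(v)$ in $W_1$. In $W_2$ that gap follows $\bar y$, so the value is $-h_0(Lv)=h_{2d}(v)-2x(v)$.

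Thus the moves preserve $\Omega$ and $\delta$, hence $\varepsilon$. Now let $L$ be the product of the maps along a path from $W$ to $(\sigma,\mu)W$. Then $\sigma^{-1}L$ preserves $\Omega_W$ and has determinant $\slet(\sigma)$. It is symplectic on the quotient by the kernel, so it has the same determinant on the kernel. There it acts by permuting the values of $h$ on the gaps according to $\mu$. As $\mu$ fixes the gaps of the root, this determinant is $\chi(\mu)$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{joint}
A renaming $(\sigma,\mu)$ preserves the class of $W$ if and only if
\[
\mu\in M_0,\qquad \slet(\sigma)=\chi(\mu),\qquad \ssym(\sigma)=\sgn(\mu).
\]
\end{thm}

\begin{proof}
By Proposition~\ref{corresp}, the second projection of $J$ is $M_0$. By Proposition~\ref{signs}, the fiber above $\mu$ lies in the stated coset of $\BB'$. By Proposition~\ref{even}, it is the whole coset.
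\end{proof}

\begin{proof}[Proof of Theorem A and Corollary B]
Choose a cylindrical word above $R$, and let $G$ be the image of $J$ in the symmetric group of $\Al$. The labeled classes above $R$ correspond to the cosets of $G$, and each has $|G|\,|R|$ elements. By Theorem~\ref{joint}, $G$ is the alternating group if $\chi$ is trivial on $M_0$, and the symmetric group otherwise.

If all singularities other than the root have odd order, then $\chi$ is trivial. If one of them, $P$, has even order, then $Ne_P\in M_0$ for some odd $N$ by Proposition~\ref{two}, and $\chi(Ne_P)=-1$. This proves (1) and (2). Summing over the $r$ possible orders of the root gives the number of classes.

The component and the order of the root determine $R$. When two labeled classes lie above $R$, the invariant $\varepsilon$ is nonzero. An odd renaming changes its sign, so it distinguishes them.
\end{proof}

We can also count the classes of words, that is, of the permutations with involution of \cite{AR}.

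\begin{cor}
Consider the following two conditions on the singularities other than the root: their orders are all odd; their orders are pairwise distinct. The number of classes of words above a reduced class is $1$, $2$ or $4$, according as none, one or both of the conditions hold.
\end{cor}

\begin{proof}
The character $\chi\cdot\sgn$ is the signature of the permutation induced on the singularities. It suffices to check this on the $e_P$ and on the involutions exchanging two singularities, where it is immediate. By Theorem~\ref{joint}, we want the index of the image of $M_0$ under $(\chi,\chi\cdot\sgn)$ in $\{\pm1\}^2$.

If the first condition holds, the first coordinate is trivial. Otherwise, Proposition~\ref{two} puts $(-1,1)$ in the image. If the second condition holds, the second coordinate is trivial. Otherwise, some element of $M$ induces a transposition of two singularities other than the root. This follows from Lemma~\ref{marked}, Proposition~\ref{hyp} and Corollary~\ref{perm}, or from $M=\Gamma$ for $\QQ(-1^4)$. Multiplying by a power of $\rho$ brings that element into $M_0$.
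\end{proof}

\appendix

\section{Computing the invariant}

The number $\varepsilon(\pi)$ can be read from the table without any Rauzy move. The coefficient of $a\wedge b$ in $\Omega_W$ is $4$, $2$ or $0$ when the two letters appear in $W$ in the order $aabb$, $abab$ or $abba$. For even $d$, $\varepsilon(\pi)$ is the sign of the Pfaffian of this antisymmetric matrix. For odd $d$, one first adds a top row $(0,\delta_W)$ and the opposite left column.

For example, $\pi=\left(\begin{smallmatrix}a&b&b\\ c&c&a\end{smallmatrix}\right)$ corresponds to $\QQ(-1^4)$. Here $\Omega_W=4\,b\wedge a+4\,b\wedge c$ and $\delta_W=2b-2c$. So $\delta_W\wedge\Omega_W=8\,a\wedge b\wedge c$ and $\varepsilon(\pi)=1$. The labeled class of $\pi$ contains $\left(\begin{smallmatrix}c&a&a\\ b&b&c\end{smallmatrix}\right)$, but not $\left(\begin{smallmatrix}a&c&c\\ b&b&a\end{smallmatrix}\right)$.

\end{document}
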